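\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Singular Sets of Weakly Pseudoholomorphic Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the singular set of a pseudoholomorphic map of class $W^{1,2}$. We construct such maps from smooth almost complex $4$-manifolds to $\CP^1$ which are discontinuous on any prescribed closed nowhere dense set, and for which the pullback of the area form is not closed. This answers a question of Caniato, and shows that the codimension four conjecture of Rivi\`ere and Tian is false without an approximability assumption. For projective targets, we also prove that the singular set is always nowhere dense, and that the conjecture holds with no such assumption when the domain is real analytic.
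\end{abstract}
\maketitle

\section{Introduction}
A weakly pseudoholomorphic map is a map $u$ of class $W^{1,2}_{loc}$ from an almost complex manifold $(M^{2m},J)$ to a closed almost complex manifold $(Y,J_Y)$ such that $du\circ J=J_Y\circ du$ almost everywhere. A point is regular if $u$ has a smooth representative near it, and the other points form the singular set $\Sing u$. This set is empty when $m=1$, but has real codimension four for the map $[z_1:z_2]$. When $J$ is integrable and $Y$ is projective, $u$ is meromorphic by the work of Shiffman \cite{Sh} and Uhlenbeck--Yau \cite{UY}. This is a key step in the construction of Hermitian--Einstein metrics on stable bundles.

With the non-integrable version of that construction in view ({\it cf.} \cite{dBT}), Rivi\`ere and Tian \cite[Introduction]{RT2} stated the conjecture that the singular set of a $W^{1,2}$ pseudoholomorphic map between almost complex manifolds has (locally) finite $(2m-4)$-dimensional Hausdorff measure. For smooth $J$ and a projective target with Fubini--Study form $\omega$, the results in this direction assume that
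\begin{equation}\label{closed}
d(u^*\omega)=0
\end{equation}
as a current. For maps to $\CP^d$, this is equivalent to local strong approximability by smooth maps \cite{BCDH}. Under this assumption, Rivi\`ere and Tian \cite{RT1} showed that singular points are isolated when $m=2$, Caniato and Rivi\`ere \cite{CR} showed that tangent maps are unique, and Caniato \cite{Ca} recently showed that $\Sing u$ is countably $(2m-4)$-rectifiable. Caniato also proved that \eqref{closed} follows from the Cauchy--Riemann equation when $J$ is real analytic. He asks whether this remains true for smooth $J$, and notes that local finiteness of the measure is open for $m>2$ even in the real analytic case \cite[Section 1.3]{Ca}.

In this paper, we study the problem without assuming \eqref{closed}. Our main result shows that both \eqref{closed} and partial regularity can fail.

\begin{theorem}\label{mainintro}
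Let $Z$ be any closed nowhere dense subset of $M=\CP^1\times\CP^1$. There is a smooth almost complex structure $J$ on $M$, arbitrarily $C^\infty$-close to the standard one, and a weakly pseudoholomorphic map $u:(M,J)\to\CP^1$ such that $d(u^*\omega)\ne0$ and every representative of $u$ is discontinuous at every point of $Z$.
\end{theorem}

The complement of $Z$ may have arbitrarily small volume. Taking products with complex tori, we get singular sets of positive Lebesgue measure for every $m\ge2$. Hence the conjecture is false as stated in \cite{RT2}, and \eqref{closed} cannot be removed from the theorems of \cite{RT1,Ca} on smooth domains. Theorem \ref{mainintro} is a special case of Theorem \ref{main}, which also gives examples with an integrable domain and a tamed symplectic target. We do not address the version of the conjecture in which $J$ is smooth and \eqref{closed} is assumed.

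The condition on $Z$ is optimal.

\begin{theorem}\label{denseintro}
The singular set of a weakly pseudoholomorphic map from a smooth almost complex manifold to a projective variety is nowhere dense.
\end{theorem}

For real analytic structures, we prove the conjecture in all dimensions.

\begin{theorem}\label{analyticintro}
Let $u$ be a weakly pseudoholomorphic map from a real analytic almost complex $2m$-manifold to a projective variety. Then $u$ is meromorphic in suitable local complex coordinates, which depend only on $J$. In particular, $\Sing u$ has locally finite $(2m-4)$-dimensional Hausdorff measure.
\end{theorem}

These two results are proved in Section \ref{leaves} as Theorems \ref{dense} and \ref{analytic}. We use the strategy by which Zhang \cite{Z2} studies images of smooth pseudoholomorphic maps: foliate the domain by pseudoholomorphic disks, and look at the derivative of the map across the leaves. For a Sobolev map, this derivative turns out to be holomorphic on almost every leaf. So a linear relation among first derivatives can be differentiated along the leaves, and $u$ is annihilated by all iterated brackets of $(0,1)$ vector fields. For the first bracket, that is, for the Nijenhuis tensor, this fact is already used in \cite{Ca}, together with the module of analytic vector fields annihilating $u$.

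That argument shows that wild singularities can only lie where the rank of the brackets is not locally constant. In our example, they are limits of thin regions in which $J$ is perturbed. We start by cutting off a rational function where it is exponentially small. The error can be absorbed into $J$, except near the circles where the cutoff crosses a polar line. Around these circles we add further cut off rational functions, whose residues dominate the error, and then repeat. The number of poles is large enough to make the errors small in every $C^r$ norm, while their total area, which controls the energy, stays finite. Defining a smooth coefficient as an error divided by a dominant term goes back to counterexamples to unique continuation such as \cite{Pl}. Accumulating singularities of small energy is in the spirit of Rivi\`ere's discontinuous harmonic maps \cite{Ri}.

\section{Cutting off along Polar Lines}\label{local}
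In this section, we modify a holomorphic function inside a small ball. We give $\CP^1=\C\cup\{\infty\}$ the metric $|dy|^2/(1+|y|^2)^2$, whose area form $\omega$ has integral $\pi$. Sobolev norms refer to its embedding as a round sphere in $\R^3$.

\begin{prop}\label{bump}
Let $h=z_1+z_2$ on $\C^2$, let $U$ be a ball centered at the origin, $r_0\in\mathbb N$ and $\epsilon>0$. There is a map $u\in W^{1,2}_{loc}(\C^2,\CP^1)$, finite almost everywhere, and there are functions $\nu_{ij},a_j,b_j\in C_c^\infty(U,\C)$ of $C^{r_0}$ norm less than $\epsilon$, such that
\begin{equation}\label{eq}
\frac{\partial u}{\partial\bar z_j}=\sum_{i=1}^2\nu_{ij}\frac{\partial u}{\partial z_i}=a_j+b_ju\quad\text{a.e.},\qquad j=1,2.
\end{equation}
Moreover,
\begin{enumerate}
\item $u=h$ outside a compact subset of $U$, and $\|u-h\|_{W^{1,2}}<\epsilon$;
\item $u$ takes the value $\infty$ at a regular point in $U$;
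\item $d(u^*\omega)\ne0$.
\end{enumerate}
\end{prop}

Fix $0<R_0\le1$ such that $U$ contains the ball of radius $2R_0$. The construction depends on an integer $n_0$, which is always assumed to be large. We put
$$n_{k+1}=n_k^2,\qquad s_k=n_k^{-3},\qquad\text{so that}\quad s_{k+1}=s_k^2.$$
The constants $C$ and $C_r$ below do not depend on $n_0$, on $k$, or on the circle or point under consideration. We write $g=O_n(\delta)$ at a point if $g$ is smooth, or extends smoothly, near that point and satisfies there
$$|\nabla^rg|\le C_rn^{C_r}\delta\qquad\text{for all }r\ge0.$$
Replacing $n$ by $n^2$ or $\sqrt n$ in the subscript only changes the constants.

We begin with two functions of one variable. Let $n=n_k$, $s=s_k$ and $\sqrt s\le R\le2$. Put $N=\lceil nR/s\rceil$ and
$$P_0(z)=\frac1{\big(1-e^{-n}(z/R)^N\big)\big(1-e^{-n}(R/z)^N\big)},\qquad Q_0(w)=\frac1{w\big(1-(w/s)^n\big)}.$$
For bounded real $x$, we have $Re^{xn/N}=R+(x+o(1))s$ as $n\to\infty$, uniformly in $R$. The function $P_0$ has $2N$ simple poles, on the circles $|z|=Re^{\pm n/N}$. The function $Q_0$ has $n+1$ simple poles, one at $0$ and the others on $|w|=s$.

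Let $R_\pm=Re^{\pm2n/N}$. Choose radial functions $\chi_1(z),\chi_2(w)=O_n(1)$ which agree with the characteristic functions of $\{R_-<|z|<R_+\}$ and $\{|w|<2s\}$ respectively, except within distance $s^2/10$ of the boundary circles. We set
$$P=\chi_1P_0,\qquad Q=\chi_2Q_0,$$
and call these boundary circles the {\it rims} of $P$ and $Q$.

\begin{lemma}\label{onevar}
Let $(G,G_0)$ be $(P,P_0)$ or $(Q,Q_0)$, with variable $\xi$.
\begin{enumerate}
\item Distinct poles are at least $n^{-4}$ apart. If $\alpha$ is a pole nearest to a given point, then $(\xi-\alpha)G=O_n(1)$ at that point. On the disk $|\xi-\alpha|\le3s^2$, we have $|(\xi-\alpha)G|\ge n^{-5}$.
\item Within distance $3s^2$ of a rim, we have $G=O_n(e^{-n/2})$, $|G_0|\ge e^{-3n/2}$ and $|G_0'|\le Cn^4|G_0|$.
\item On $||z|-R|\le s/4$, we have $P-1=O_n(e^{-n/2})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apart from $w$, each factor in the denominators is $1-e^\lambda$, with $\lambda=\pm N\log(z/R)-n$ or $\lambda=n\log(w/s)$. At its zeros, $|d\lambda/d\xi|=(1+o(1))n^4$. Hence neighboring poles on a circle are $(2\pi+o(1))n^{-4}$ apart. The residues have modulus $(1+o(1))n^{-4}$ for $P_0$, and $1$ or $1/n$ for $Q_0$. Since $n^4s^2\to0$, the function $(\xi-\alpha)G$ is $1+o(1)$ times the residue on $|\xi-\alpha|\le3s^2$. The inequality
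$$|1-e^\lambda|\ge C^{-1}\min\{1,\dist(\lambda,2\pi i\mathbb Z)\}$$
gives $|G_0|\le C/\dist(\xi,\text{poles})$ within distance $s/2$ of the support of $G$. Cauchy's estimates on disks of radius $n^{-4}/4$ now give (1).

Within distance $s/10$ of a rim, the formulas give $e^{-1.2n}\le|G_0|\le e^{-0.6n}$ and $|G_0'/G_0|\le Cn^4$. On $||z|-R|\le s/3$, they give $|P_0-1|\le e^{-0.6n}$. So (2) and (3) also follow from Cauchy's estimates.
\end{proof}

Next, we define a tree of circles in $\C^2$. Each circle has the form $L=\{|z|=R,\ w=0\}$, where $(z,w)$ is obtained from $(z_1,z_2)$ by a translation and possibly an interchange. Thus $h=z+w+\text{const}$. To a circle of generation $k$, we attach the numbers $n=n_k$, $s=s_k$, the box
$$B_L=\{||z|-R|<3s,\ |w|<3s\},$$
and the function
$$f_L=P(z)Q(w),$$
which has compact support in $B_L$. There is one circle of generation $0$, the root $L_0=\{|z_2|=R_0,\ z_1=0\}$. With one exception, the {\it children} of $L$ are all the circles
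$$(\text{a rim of }P)\times(\text{a pole of }Q),\qquad(\text{a pole of }P)\times(\text{the rim of }Q).$$
They belong to generation $k+1$.

To describe the exception, suppose $L\ne L_0$. Then $L$ comes from a rim of its parent. The corresponding cutoff function equals $1$ on one of the two regions $B_L\cap\{\pm(|z|-R)>s/10\}$, and $0$ on the other. We call them the {\it full side} and the {\it empty side} of $B_L$. Each side contains one of the circles $\{|z|=R_\pm,\ w=0\}$. The circle on the full side is omitted from the children of $L$.

\begin{lemma}\label{tree}
All radii satisfy $\sqrt s\le R\le2$, and the following hold.
\begin{enumerate}
\item The boxes of the children of $L$ have disjoint closures, contained in $B_L\cap\{||z|-R|>s/2\}$.
\item On $B_L$, the sum of $f_K$ over all proper ancestors $K$ of $L$ is $g+\tau/w$, where $\tau/w$ is the term of the parent, and
$$g=O_n(1),\qquad|\nabla g|\le\tfrac1{10},\qquad\tau=O_n(e^{-\sqrt n/2}).$$
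On the full side, $|\tau|\ge e^{-2\sqrt n}$ and $|\nabla\tau|\le Cn^C|\tau|$. For the root, $g=\tau=0$.
\item The sum of $nRs$ over all circles is finite, and tends to $0$ as $n_0\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
A child has radius $2s$ or $R_\pm$. By induction, this is at least $s=\sqrt{s_{k+1}}$ and at most $R_0+3\sum_js_j\le2$. The box of a child is the product of the $3s^2$-neighborhoods of a rim and of a pole. As $s^2=n^{-6}$ is much smaller than $n^{-4}$, we get (1).

In the coordinates of $L$, the function of its parent is $G(z)H(w)$, where $G$ has a rim at $|z|=R$ and $H$ has a pole at $w=0$. The claims about $\tau=G(z)\cdot wH(w)$ follow from Lemma \ref{onevar}(1) and (2), applied with the parent's parameter $\sqrt n$. On the empty side, $\tau=0$. Because of the omitted circle, the box of each child of $L$ lies either in $\{|w|\ge s/2\}$ or on the empty side. This shows that, for any $K$ of generation $j$, we have $f_K=O_{n_j}(e^{-n_j/2})$ on the boxes of the grandchildren of $K$, and hence on those of all its later descendants. Therefore
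$$|\nabla^rg|\le\sum_jC_rn_j^{C_r}e^{-n_j/2}.$$
The right side tends to $0$ as $n_0\to\infty$, which proves (2).

Finally, the radii of the children of $L$ add up to at most $2(n+1)R_++4Ns\le CnR$. So the radii in generation $k$ add up to at most $C^kn_0\cdots n_{k-1}\le C^kn_k$. The sum in (3) is then at most $\sum_kC^k/n_k$.
\end{proof}

We now define
$$u=h+\sum_Lf_L.$$
The points which lie in a closed box of every generation form a compact set $E$. It has measure zero by Lemma \ref{tree}(3), since $B_L$ has volume at most $CRs^3$. The sum is locally finite outside $E$. Removing also the poles of all $f_L$, we get an open set $\Omega$ of full measure on which $u$ is a smooth $\C$-valued function. Let $\Sigma_L$ be the support of $d(\chi_1\chi_2)$. Then $f_L$ is holomorphic on $\Omega\setminus\Sigma_L$.

The main point is that on $\Sigma_L$, the derivative $\partial u=(\partial_{z_1}u,\partial_{z_2}u)$ is much larger than the error $\bar\partial f_L$.

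\begin{lemma}\label{dominate}
For each $p\in\Sigma_L$, there is a function $q$ of the form $z_i-\mathrm{const}$ such that, at $p$,
$$q=O_n(1),\qquad qu=O_n(1),\qquad qf_L=O_n(e^{-n/2}),\qquad|q^2\partial u|\ge e^{-3\sqrt n}.$$
\end{lemma}
\begin{proof}
Notice that $q^2\partial u=q\,\partial(qu)-(qu)\,\partial q$ is smooth if $qu$ is. We will choose $q=O_n(1)$ with $qf_L=O_n(e^{-n/2})$, and a function $u_0$ such that, at $p$,
\begin{equation}\label{model}
qu_0=O_n(1),\qquad q(u-u_0)=O_n(e^{-n/2}),\qquad|q^2\partial u_0|\ge2e^{-3\sqrt n}.
\end{equation}
This implies the lemma.

First, suppose $p$ lies in the box of a child $\tilde L$. We mark the data of $\tilde L$ with a tilde, so $\tilde n=n^2$. Since $p\in\Sigma_L$, we have $||\tilde z|-\tilde R|\le\tilde s/10$ at $p$. By Lemma \ref{tree}, no proper descendant of $\tilde L$ contributes near $p$, and
$$u=h+\tilde g+f_L+\tilde P(\tilde z)\tilde Q(\tilde w),\qquad f_L=\tilde\tau/\tilde w,\qquad\tilde\tau=O_n(e^{-n/2}).$$
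Let $\alpha$ be a pole of $\tilde Q$ nearest to $\tilde w(p)$. We take
$$q=\tilde w-\alpha,\qquad u_0=h+\tilde g+\tilde Q(\tilde w).$$
Either $\alpha=0$ or $|\tilde w(p)|\ge\tilde s/2$. In both cases $q/\tilde w=O_n(1)$, so $qf_L=O_n(e^{-n/2})$. The first two claims of \eqref{model} follow from Lemma \ref{onevar}(1) and (3). For the third, we have
$$|q^2\partial_{\tilde z}u_0|\ge\tfrac12|q|^2,\qquad q^2\partial_{\tilde w}u_0=q\big(\partial_{\tilde w}(qu_0)-h-\tilde g\big)-q\tilde Q.$$
When $|q|\le3\tilde s^2$, the last expression has modulus at least $\tilde n^{-5}-Cn^C|q|$. We use this bound if $|q|\le n^{-C'}$, for a large fixed $C'$, and the first bound otherwise. In either case $|q^2\partial u_0|$ is at least a fixed negative power of $n$, which proves \eqref{model}.

Now suppose $p$ lies in the box of no child. The functions of a child and of all its descendants are supported in a compact subset of its box. So near $p$,
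$$u=u_0+f_L,\qquad\text{where}\quad u_0=h+g+\tau/w.$$
We take $q=w$. If $z(p)$ is within $s^2/10$ of a rim of $P$, then $w(p)$ has distance at least $3s^2$ from the nonzero poles of $Q$. Hence $P=O_n(e^{-n/2})$ and $wQ=O_n(1)$. Otherwise, $w(p)$ is within $s^2/10$ of the rim of $Q$, and $z(p)$ has distance at least $3s^2$ from the poles of $P$. Hence $Q=O_n(e^{-n/2})$ and $P=O_n(1)$. In both cases $qf_L=O_n(e^{-n/2})$, and the first two claims of \eqref{model} hold. For the third, we compute
\begin{align}
w^2\partial_zu_0&=w\big(w(1+\partial_zg)+\partial_z\tau\big),\label{dz}\\
w^2\partial_wu_0&=w^2(1+\partial_wg)+w\,\partial_w\tau-\tau.\label{dw}
\end{align}
If $|w|\ge3s^2$, then \eqref{dz} has modulus at least $|w|^2/2\ge n^{-12}$.

If $|w|<3s^2$, then $p$ is next to one of the circles $\{|z|=R_\pm,\ w=0\}$, which must be the omitted one. So $p$ is on the full side, where $|\nabla\tau|\le Cn^C|\tau|$ and $\tau$ is smaller than any power of $n$. When $|w|\ge|\tau|^{2/3}$, the modulus of \eqref{dz} is at least $|w|^2/2\ge|\tau|^{4/3}/2$. When $|w|<|\tau|^{2/3}$, the modulus of \eqref{dw} is at least
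$$|\tau|-2|\tau|^{4/3}-Cn^C|\tau|^{5/3}\ge|\tau|/2.$$
Since $|\tau|\ge e^{-2\sqrt n}$, this proves \eqref{model}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bump}]
We first construct the coefficients. On $\Omega$, put
$$\nu^L_{ij}=\frac{\partial_{\bar z_j}f_L\ \overline{\partial_{z_i}u}}{|\partial u|^2},\qquad a^L_j=\frac{\partial_{\bar z_j}f_L}{1+|u|^2},\qquad b^L_j=\frac{\bar u\,\partial_{\bar z_j}f_L}{1+|u|^2},$$
all understood to be $0$ outside $\Sigma_L$. Then
\begin{equation}\label{each}
\partial_{\bar z_j}f_L=\sum_i\nu^L_{ij}\partial_{z_i}u=a_j^L+b_j^Lu.
\end{equation}
Near $p\in\Sigma_L$, take $q$ from Lemma \ref{dominate}. In terms of the smooth functions $v=qu$, $\beta_j=\partial_{\bar z_j}(qf_L)$ and $\gamma=q\,\partial v-v\,\partial q$, we have
$$\nu^L_{ij}=\frac{q\beta_j\bar\gamma_i}{|\gamma|^2},\qquad a^L_j=\frac{\bar q\beta_j}{|q|^2+|v|^2},\qquad b^L_j=\frac{\bar v\beta_j}{|q|^2+|v|^2}.$$
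At $p$, we know $\beta_j=O_n(e^{-n/2})$ and $e^{-3\sqrt n}\le|\gamma|\le Cn^C(|q|+|v|)$. Hence these coefficients extend to smooth functions on $\C^2$, supported in $\Sigma_L$, whose $C^r$ norms are at most $C_re^{C_r\sqrt n-n/2}$. Boxes of the same generation are disjoint. So the sums $\nu_{ij},a_j,b_j$ over all $L$ converge in every $C^r$, with norms at most
$$\sum_kC_re^{C_r\sqrt{n_k}-n_k/2}.$$
For fixed $r$, this tends to $0$ as $n_0\to\infty$. Summing \eqref{each} gives \eqref{eq} on $\Omega$. The coefficients vanish, and $u=h$, outside the root box $B=B_{L_0}$, whose closure is in $U$.

Next, we estimate the energy on the lines $\ell_c=\{z_2=c\}$. If the $z$-direction of $L$ is parallel to these lines, then $f_L$ has at most $2N$ poles on $\ell_c$, and $\ell_c$ meets $\bar B_L$ for a set of $c$ of area $9\pi s^2$. If the $w$-direction is parallel to them, the two numbers are $n+1$ and $12\pi Rs$. Here we discard the countably many $c$ for which $\ell_c$ is itself a polar line of some $f_L$. Let $\mu(c)$ be the sum of the numbers $2N$ or $n+1$ over all $L$ with $\bar B_L\cap\ell_c\ne\emptyset$. By Lemma \ref{tree}(3),
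\begin{equation}\label{poles}
\int_\C\mu(c)\,dA(c)\le C\sum_LnRs\longrightarrow0\qquad\text{as }n_0\to\infty.
\end{equation}

In particular, almost every $\ell_c$ meets only finitely many closed boxes. All but finitely many points of such a line are in $\Omega$. Near any of its points, $u|_{\ell_c}$ is a smooth function plus a constant multiple of $1/(z_1-\alpha)$, and $u=z_1+c$ for large $z_1$. Thus $u|_{\ell_c}$ extends to a smooth map $\CP^1\to\CP^1$. The value $\infty$ is regular, and all its preimages count positively. The degree is therefore $1+\kappa(c)$, where $\kappa(c)\le\mu(c)$ is the number of finite poles. That is,
\begin{equation}\label{degree}
\int_{\ell_c}(u^*\omega-h^*\omega)=\pi\kappa(c).
\end{equation}
On $\ell_c$, the density of $u^*\omega$ is $(|\partial_{z_1}u|^2-|\partial_{\bar z_1}u|^2)/(1+|u|^2)^2$, and that of $h^*\omega$ is at most $1$. By \eqref{eq}, we also have $|\partial_{\bar z_1}u|=|a_1+b_1u|\le1+|u|^2$. Hence
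$$\int_{\ell_c\cap B}\frac{|\partial_{z_1}u|^2+|\partial_{\bar z_1}u|^2}{(1+|u|^2)^2}\,dA\le\pi\mu(c)+3\,\mathrm{Area}(\ell_c\cap B).$$
The same argument applies to the lines $\{z_1=c\}$. So the bounded $\R^3$-valued map $u$ is smooth on almost every coordinate line, and its partial derivatives are locally square integrable. This implies $u\in W^{1,2}_{loc}$. The volume of $B$ tends to $0$ as $n_0\to\infty$, and by \eqref{poles} so does the energy of $u$ on $B$. This proves (1).

On $||z_2|-R_0|<s_0/4$, Lemmas \ref{onevar} and \ref{tree} give $u=h+P(z_2)Q(z_1)$ with $P$ close to $1$. Hence $1/u$ is a smooth submersion near $L_0$ which vanishes on $L_0$. This proves (2), and shows that $\kappa(c)=n_0+1$ when $||c|-R_0|<s_0/4$. On the other hand, $\kappa(c)=0$ for large $c$. By \eqref{degree}, $\pi\kappa$ is the push-forward under $z_2$ of the compactly supported current $u^*\omega-h^*\omega$. If this current were closed, $\kappa$ would be constant almost everywhere. This proves (3).
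\end{proof}

\section{Maps with Large Singular Sets}
We now insert the maps of Proposition \ref{bump} in a sequence of balls accumulating on a given set.

\begin{theorem}\label{main}
Let $(M,J_0)$ be a connected closed complex surface, $h:M\to\CP^1$ a nonconstant holomorphic map, and $Z\subset M$ a closed nowhere dense set. There is a map $u\in W^{1,2}(M,\CP^1)$ with $d(u^*\omega)\ne0$, every representative of which is discontinuous at every point of $Z$, such that
\begin{enumerate}
\item $u:(M,J)\to\CP^1$ is weakly pseudoholomorphic for a smooth almost complex structure $J$ on $M$;
\item $(\mathrm{id},u):(M,J_0)\to(Y,J_Y)$ is weakly pseudoholomorphic for a smooth almost complex structure $J_Y$ on $Y=M\times\CP^1$.
\end{enumerate}
We can take $u$ arbitrarily close to $h$ in $W^{1,2}$, and $J$, $J_Y$ arbitrarily close in $C^\infty$ to $J_0$ and the product structure respectively.
\end{theorem}
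\begin{proof}
We may assume $Z\ne\emptyset$. The points outside $Z$ where $dh\ne0$ are dense. So we can choose distinct such points $p_k$ whose set of accumulation points is $Z$. Let $\sigma_k$ be a rotation of $\CP^1$ taking $h(p_k)$ to $0$. Choose holomorphic coordinates centered at $p_k$ in which $\sigma_k\circ h=z_1+z_2$, and disjoint coordinate balls $U_k$ around the $p_k$ whose diameters tend to $0$.

We apply Proposition \ref{bump} in $U_k$, and let $u_k$ be the resulting map composed with $\sigma_k^{-1}$ and extended by $h$. Let $J_k$ be the almost complex structure which equals $J_0$ outside $U_k$, and whose $(0,1)$ vectors in $U_k$ are spanned by
$$\partial_{\bar z_j}-\sum_i\nu_{ij}\partial_{z_i},\qquad j=1,2.$$
By \eqref{eq}, $u_k$ is weakly $J_k$-holomorphic. Let $A_k$ be obtained by applying $\sigma_k^{-1}$ to
$$\sum_jd\bar z_j\otimes(a_j+b_jy)\partial_y.$$
It is a smooth $(0,1)$-form on $M$, supported in $U_k$, with values in the space $\mathfrak{sl}_2(\C)$ of holomorphic vector fields on $\CP^1$. Given $r$ and a small $\epsilon$, we choose the parameters in Proposition \ref{bump} so that, for fixed norms on $M$,
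$$\|J_k-J_0\|_{C^{r+k}}+\|A_k\|_{C^{r+k}}+\|u_k-h\|_{W^{1,2}}<2^{-k}\epsilon.$$

Define $u=u_k$ and $J=J_k$ on $U_k$, and $u=h$ and $J=J_0$ elsewhere. The series $\sum(J_k-J_0)$ and $A=\sum A_k$ converge in $C^\infty$, and $\sum(u_k-h)$ converges in $W^{1,2}(M,\R^3)$. Hence $J$ is smooth, $u\in W^{1,2}$, and $du=dh$ almost everywhere outside $\bigcup U_k$. This proves (1).

Define $J_Y$ by declaring its $(0,1)$ vectors to be spanned by those of $\CP^1$ and by the vectors $\xi+A(\xi)$, $\xi\in T^{0,1}_{J_0}M$. The equation $\partial_{\bar z_j}u=a_j+b_ju$ says that the differential of $(\mathrm{id},u)$ preserves $(0,1)$ vectors. This proves (2).

We have $d(u^*\omega)\ne0$ in each $U_k$. Moreover, $u$ equals $h$ near $\partial U_k$, and takes the value antipodal to $h(p_k)$ at a regular point of $U_k$. So its essential oscillation on $U_k$ tends to the diameter of $\CP^1$. Since every neighborhood of a point of $Z$ contains infinitely many $U_k$, no representative of $u$ is continuous at that point.
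\end{proof}

Theorem \ref{mainintro} is the case when $h$ is a projection of $\CP^1\times\CP^1$. When $M$ is K\"ahler, both $J$ and $J_Y$ are tamed by K\"ahler forms, as taming is an open condition.

Part (2) can also be read in terms of bundles. The map $u$ is a line subbundle of class $W^{1,2}$ of $M\times\C^2$, which is invariant under the smooth operator $\bar\partial-A$. Thus the Uhlenbeck--Yau regularity theorem for weakly holomorphic subbundles \cite{UY,Po} fails for non-integrable $\bar\partial$-operators, even over a projective surface.

In the integrable case, the proof of \eqref{closed} in \cite{Ca} rests on Shiffman's theorem \cite{Sh} that a closed rectifiable current whose tangent planes are complex hyperplanes is an integer combination of analytic hypersurfaces. No condition on the orientation of these planes is needed there. For almost complex structures, the corresponding result for positively oriented $2$-cycles is proved in \cite{RT2}. Our example shows that positivity is essential.

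\begin{prop}\label{cycle}
There is a smooth almost complex structure $J$ on $\C^2$, tamed by the standard symplectic form, and a nonzero compactly supported integral $2$-cycle whose tangent planes are almost everywhere $J$-invariant. This cycle is not an integer combination of $J$-holomorphic subvarieties.
\end{prop}
\begin{proof}
Take $u$ from Proposition \ref{bump}, and define $J$ from $\nu_{ij}$ as above. By \cite{ABO}, almost every level set of $u$ carries a locally rectifiable current $T_y$ of multiplicity one, with tangent planes $\ker du$, and $\partial T_y$ does not depend on $y$. These planes are $J$-invariant. For large $y$, the line $\{h=y\}$ misses $\bar U$. So $T_y$ is the sum of this line and a current $T_y'$ supported in $\bar U$. We have $T'_y\ne0$, because $1/u$ is a submersion vanishing on $L_0$. Different level sets are disjoint, so $T'_y-T'_{y'}$ is the required cycle for generic large $y\ne y'$. As $J$ is tamed by an exact form, there are no compact $J$-holomorphic curves.
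\end{proof}

\section{Derivatives across Pseudoholomorphic Leaves}\label{leaves}
In this section, $u:(M^{2m},J)\to\CP^d$ is weakly pseudoholomorphic. This covers all projective targets. We fix a hyperplane $H$ such that $u^{-1}(H)$ has measure zero, and an affine chart $\Phi:\CP^d\setminus H\to\C^d$. We write $f=\Phi\circ u$. For a smooth complex vector field $W$, the derivative $Wf$ is defined almost everywhere as $d\Phi(du(W))$, extended complex linearly in $W$.

We first recall two results. The first is the integrable case, due to Shiffman \cite{Sh} and Uhlenbeck--Yau \cite{UY}.

\begin{theorem}\label{SUY}
A weakly holomorphic $W^{1,2}_{loc}$ map from an open subset of $\C^k$ to $\CP^d$ agrees almost everywhere with a meromorphic map. Its singular set is the indeterminacy locus, an analytic set of complex codimension at least two.
\end{theorem}

The second is the local existence of foliations by disks, see \cite{NW}, \cite{T} and \cite[Lemma 3.10]{Z1}. The leaves can be parametrized holomorphically by using isothermal coordinates depending smoothly on the leaf.

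\begin{lemma}\label{fol}
Let $p\in M$ and let $\ell\subset T_pM$ be a complex line. There are smooth coordinates $(\zeta,t)\in D\times U\subset\C\times\R^{2m-2}$ centered at $p$, with $D$ a disk, such that each map $\zeta\mapsto(\zeta,t)$ is $J$-holomorphic and the leaf $t=0$ is tangent to $\ell$ at $p$.
\end{lemma}

For almost every $t$, the restriction $u_t=u(\cdot,t)$ is a weakly holomorphic $W^{1,2}$ map of the disk. Hence it is holomorphic \cite{He,Li}, and $u_t^{-1}(H)$ is discrete for almost every $t$.

\begin{lemma}\label{across}
For almost every $t$, each first partial derivative of $f$ in these coordinates agrees almost everywhere on $D\times\{t\}$ with a holomorphic function on $D\setminus u_t^{-1}(H)$.
\end{lemma}
\begin{proof}
This is clear for the derivatives along the leaf, so we consider $\partial f/\partial t_j$. Embed $\CP^d$ in a Euclidean space, and work on a relatively compact product subdomain, still denoted by $D\times U$. As $\delta\to0$, the translates $u(\zeta,t+\delta e_j)$ converge to $u$ in $W^{1,2}$, and the difference quotients converge to $\partial u/\partial t_j$ in $L^2$. By Fubini's theorem, there is a sequence $\delta_i\to0$ such that, for almost every $t$, the maps $u_t$ and $v_i=u_{t+\delta_ie_j}$ are holomorphic and
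$$v_i\to u_t\ \text{ in }W^{1,2}(D),\qquad\frac{v_i-u_t}{\delta_i}\to\frac{\partial u}{\partial t_j}(\cdot,t)\ \text{ in }L^2(D).$$
By the first convergence, the energy of $v_i$ on small disks is uniformly small. The mean value inequality \cite[Lemma 4.3.1]{MS} then bounds $|dv_i|$ locally uniformly, so $v_i\to u_t$ locally uniformly.

On a disk with compact closure in $D\setminus u_t^{-1}(H)$, the functions $(\Phi\circ v_i-\Phi\circ u_t)/\delta_i$ are therefore holomorphic for large $i$. By Taylor's formula for $\Phi$ and the second convergence, they converge in $L^2$ to $\partial f/\partial t_j(\cdot,t)$. So this limit is holomorphic.
\end{proof}

Let $V_x\subset T_xM\otimes\C$ be spanned by the values at $x$ of the $(0,1)$ vector fields and their iterated brackets. If $X_1,\dots,X_m$ is any local frame of $T^{0,1}M$, the Leibniz and Jacobi identities show that $V_x$ is spanned by the values of
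\begin{equation}\label{brackets}
[X_{i_1},[X_{i_2},\cdots,[X_{i_{k-1}},X_{i_k}]\cdots]],\qquad k\ge1.
\end{equation}

\begin{prop}\label{annihilate}
For almost every $x$, the derivative of $f$ at $x$ vanishes on $V_x$.
\end{prop}
\begin{proof}
Take coordinates from Lemma \ref{fol}, write them as real coordinates $x_1,\dots,x_{2m}$, and let $X=\partial/\partial\bar\zeta$. This is a $(0,1)$ vector field. Suppose $W=\sum W^j\partial_{x_j}$ is a smooth complex vector field with $Wf=0$ almost everywhere. By Lemma \ref{across}, on almost every leaf, $\sum W^j\partial_{x_j}f=0$ is a relation with smooth coefficients among functions which are holomorphic off a discrete set. Applying $\partial/\partial\bar\zeta$ on the leaf, we get
$$[X,W]f=\sum_j\frac{\partial W^j}{\partial\bar\zeta}\,\partial_{x_j}f=0\quad\text{a.e.}$$

Now take $m$ such foliations, tangent at a given point to $m$ independent complex lines. Their vector fields $X_1,\dots,X_m$ form a frame of $T^{0,1}M$ near that point, and $X_if=0$ by the Cauchy--Riemann equation. By induction, each of the countably many fields \eqref{brackets} annihilates $f$ almost everywhere.
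\end{proof}

We can now prove Theorem \ref{denseintro} in a more precise form.

\begin{theorem}\label{dense}
Let $(M^{2m},J)$ be a smooth almost complex manifold. There is an open dense set $M'\subset M$ such that, for every weakly pseudoholomorphic map $u:M\to\CP^d$, the set $\Sing u\cap M'$ has locally finite $(2m-4)$-dimensional Hausdorff measure in $M'$. In particular, $\Sing u$ is nowhere dense.
\end{theorem}
\begin{proof}
The function $\dim V_x$ is lower semicontinuous, bounded and integer valued. So it is locally constant on an open dense set $M'$. There, $V$ is locally a smooth involutive subbundle with $V+\bar V=TM\otimes\C$. By Nirenberg's complex Frobenius theorem \cite{Ni}, such a subbundle is spanned by the fields $\partial/\partial\bar\xi_i$ and $\partial/\partial t_j$ in suitable smooth local coordinates $(\xi,t)\in\C^k\times\R^{2m-2k}$. By Proposition \ref{annihilate}, $u$ does not depend on $t$ and is weakly holomorphic in $\xi$. The result follows from Theorem \ref{SUY}.
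\end{proof}

When $J$ is real analytic, we can find an integrable structure inside $V$ even where the rank of $V$ jumps. We use the Lie series argument familiar from Nagano's theorem \cite{Na}.

\begin{theorem}\label{analytic}
Let $(M^{2m},J)$ be a real analytic almost complex manifold. Near each point, there are real analytic complex valued coordinates $\xi_1,\dots,\xi_m$ in which every weakly pseudoholomorphic map $u:M\to\CP^d$ is meromorphic. In these coordinates, $\Sing u$ is a complex analytic set of complex codimension at least two. Hence it has locally finite $(2m-4)$-dimensional Hausdorff measure.
\end{theorem}
\begin{proof}
We work near $0\in\R^{2m}\subset\C^{2m}$. Choose a real analytic frame $X_1,\dots,X_m$ of $T^{0,1}M$, and extend it to holomorphic vector fields near $0$ in $\C^{2m}$. The fields \eqref{brackets} then define $V_x\subset\C^{2m}$ at complex points as well. Let $\phi^j_t$ be the flow of $X_j$, for small complex $t$. If $W$ is one of the fields \eqref{brackets}, Taylor expansion in $t$ gives
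$$(d\phi^j_t)^{-1}W(\phi^j_t(x))=\sum_{k\ge0}\frac{t^k}{k!}\big((\mathrm{ad}\,X_j)^kW\big)(x)\in V_x.$$
Using this for both $t$ and $-t$, we see that $d\phi^j_t$ maps $V_x$ onto $V_{\phi^j_t(x)}$.

Consider the holomorphic map
$$\Psi(t,\xi)=\phi^1_{t_1}\circ\cdots\circ\phi^m_{t_m}\Big(\sum_i\xi_i\overline{X_i(0)}\Big),\qquad(t,\xi)\in\C^m\times\C^m.$$
Its differential at $0$ takes the coordinate vectors to $X_j(0)$ and $\overline{X_i(0)}$, so it is a local biholomorphism. Each $\partial\Psi/\partial t_j$ is the image of $X_j$ under the preceding flows, and hence lies in $V$.

Restrict the components $\xi_1,\dots,\xi_m$ of $\Psi^{-1}$ to $\R^{2m}$. Their differentials at $0$ form a basis of the $(1,0)$-forms, so they are complex valued coordinates on $M$ near $0$. At a real point $x$, the common kernel of the $d\xi_i$ in $T_xM\otimes\C=\C^{2m}$ is spanned by the vectors $\partial\Psi/\partial t_j$. Therefore $\partial/\partial\bar\xi_i\in V_x$ for all $i$. By Proposition \ref{annihilate}, $u$ is weakly holomorphic in the coordinates $\xi$, and Theorem \ref{SUY} applies.
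\end{proof}

\end{document}
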